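# A Tale of One-Wall Dynamical Axion Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden QCD with two species of massless fermions is the simplest dynamical two-$U(1)$ solution of the strong $CP$ problem. The known vector-like models of this kind have domain wall number $N_{\rm DW}>1$, and it has been suggested that this cannot be avoided. We classify these models for every asymptotically free simple hidden group and all hidden and color representations. Exactly two have $N_{\rm DW}=1$. One gives QCD a nearby Landau pole. The other is ${\rm Spin}(7)$ with color triplets in the vector and the spinor, and a Peccei-Quinn conserving operator makes its vacuum unique. We extend it to an anomaly-free model without new elementary scalars, in which the Peccei-Quinn symmetry is accidental. Its violation first affects the axion potential at dimension 18, even with multiple operator insertions. The light state is an ordinary QCD axion with $E/N=2/3$. The only input about the strong dynamics is QCD-like chiral symmetry breaking.

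## I. Introduction

The vacuum structure of QCD [1] adds a $CP$-violating phase $\bar\theta$ to the Standard Model (SM), and the neutron electric dipole moment requires $|\bar\theta|\lesssim10^{-10}$ [2]. The Peccei-Quinn (PQ) mechanism explains this small number with an anomalous $U(1)$, whose Goldstone boson is the axion [3].

The mechanism has two well-known difficulties. Gravity is expected to break global symmetries, and even highly suppressed operators can regenerate $\bar\theta$ [4, 5]. This is the quality problem. In addition, if the PQ symmetry breaks after inflation, each axion string becomes the edge of $N_{\rm DW}$ domain walls. The network collapses for $N_{\rm DW}=1$ [6], but is stable for $N_{\rm DW}>1$ [7].

A new confining group, or hidden QCD, can generate the PQ scale dynamically [8]. Hu, Jiang, Li, Xiao and Yu [9] described elementary and dynamical $U(1)$s in one diagrammatic language. They classified the two-$U(1)$ models with a hidden $SU(3)$ and fundamental fermions, and found that the lightest state is the QCD axion. The masses and couplings of general multi-axion systems have since been organized by sum rules [10, 11]. These results leave both difficulties in place. The dynamical model and Model B of Ref. [9] have $N_{\rm DW}=3$, and their gauge symmetries allow PQ-violating mass terms.

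The domain wall problem is especially hard for a dynamical axion, because the color anomaly is multiplied by the number of hidden colors. Lu, Reece and Sun [12] showed for $SU(N)$ that $N_{\rm DW}=1$ needs several different representations, and that fundamentals and two-index tensors are not enough. Azatov, Mahdi Khalil and Suzuki [13] describe it as "difficult—if not impossible" for a vector-like model to have a QCD anomaly, no hidden anomaly and $N_{\rm DW}=1$ at once.

Existing solutions therefore leave the vector-like class. One model of Ref. [13] uses chiral $SU(5)$ dynamics, whose pattern of condensates is unsettled. The other joins two sectors by a gauged $U(1)$, and the basic string of each sector still carries several walls. Both need a second inflation to dilute stable relics. Ref. [14] removes the walls with small instantons in an enlarged Higgsed gauge theory, and leaves the quality problem open. Quality and post-inflation cosmology have recently been reconciled using elementary scalars [15].

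In this paper we extend the dynamical two-$U(1)$ models of Ref. [9] to all simple hidden groups and all representations, and find every case with $N_{\rm DW}=1$. In particular, the three conditions of Ref. [13] are compatible. The vector and spinor of ${\rm Spin}(7)$ have equal Dynkin indices, while their dimensions differ by one. Opposite PQ charges then cancel the hidden anomaly and leave a unit color anomaly. This pair of representations is familiar from composite Higgs models [16], but to our knowledge it has not been used for this purpose. We then protect the PQ symmetry by the gauging method of Refs. [4, 17]; see also Ref. [18].

Section II defines the models. Section III classifies them by their domain wall number. Section IV studies the ${\rm Spin}(7)$ model, its high-quality extension and their observables, and Section V concludes.

## II. Dynamical Solution with General Representations

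Let the hidden group $G$ be simple, with dual Coxeter number $h$. We write $d(R)$ for the dimension of a representation and $I(R)$ for its Dynkin index. The normalization is $I=1$ for the fundamental of $SU(N)$, so that $I=2h$ for the adjoint.

A *species* is a pair of massless left-handed fermions $\psi_e,\psi_e^c$ in an irreducible representation $(R_e,r_e)$ of $G\times SU(3)_c$ and its conjugate, with $R_e$ nontrivial. If $R_e$ and $r_e$ are both real, the species is a single Weyl fermion with $\psi_e^c=\psi_e$. We set $\eta_e=1/2$ in that case and $\eta_e=1$ otherwise. As in Ref. [9], the new fermions are $SU(2)_L$ singlets. A model with $s$ species has $s$ axial $U(1)$s.

We make the usual dynamical assumption [8, 9] that every species condenses in the color-preserving channel,

$$
\langle\psi_e\psi_e^c\rangle=-v_e^3\,e^{i\varphi_e}. \tag{1}
$$

This is the alignment favored by gluon exchange, which makes the colored Goldstone bosons heavy [19]. The phases $\varphi_e$ are gauge invariant and have period $2\pi$.

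The anomalies of the axial rotations give the two physical $CP$ phases,

$$
\theta_{phy}=\theta+\sum_e m_e\varphi_e,\qquad \theta'_{phy}=\theta'+\sum_e n_e\varphi_e, \tag{2}
$$

where

$$
m_e=d(R_e)\,\mu_e,\qquad n_e=I(R_e)\,\delta_e,\qquad \mu_e=\eta_eI(r_e),\qquad \delta_e=\eta_e\,d(r_e). \tag{3}
$$

These are the link sums of the diagram method of Ref. [9]. We use periodic phases instead of canonical fields, so that the coefficients are integers. The factor $1/2$ does not spoil this, because a real representation has even index. In particular $\mu_e$ is an integer. Table I lists the smallest cases.

**Table I.** Color factors, up to conjugation. Every other nontrivial color representation has $\delta\ge27/2$. All nontrivial ones have $\mu/\delta\ge1/3$.

| $r$ | $\mathbf 3$ | $\mathbf 8$ ($R$ real) | $\mathbf 6$ | $\mathbf 8$ ($R$ not real) | $\mathbf{10}$ |
|---|---|---|---|---|---|
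| $\delta$ | 3 | 4 | 6 | 8 | 10 |
| $\mu$ | 1 | 3 | 5 | 6 | 15 |

The one-loop coefficient of the hidden beta function is $b_0=\frac{11}{3}h-\frac23\sum_e n_e$. By asymptotic freedom we mean $b_0>0$, that is,

$$
\sum_e n_e<\frac{11}{2}h. \tag{4}
$$

In the running of QCD, the new fermions count as $\sum_e m_e$ quark flavors.

## III. Cancellation of the Strong $CP$ Phase and the Number of Walls

The hidden dynamics fixes $\theta'_{phy}$ modulo $2\pi$. The remaining vacua form $\gcd(n_1,\dots,n_s)$ disjoint tori. A string is labeled by the winding numbers $w\in\mathbb Z^s$ of the phases, subject to $n\cdot w=0$. Around this string $\theta_{phy}$ changes by $2\pi\,m\cdot w$, so it carries $|m\cdot w|$ QCD walls. Thus

$$
N_{\rm DW}=\gcd\{\,m\cdot w:\ w\in\mathbb Z^s,\ n\cdot w=0\,\}. \tag{5}
$$

Repeated species enlarge the vacuum manifold, but eq. (5) still holds because every loop can be deformed to one with diagonal condensates.

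If $N_{\rm DW}\ne0$, some flat direction of the hidden potential changes $\theta_{phy}$. The QCD energy is lowest at $\theta_{phy}=0$ [20], so the strong $CP$ problem is solved for any $\theta$ and $\theta'$. If $N_{\rm DW}=0$, the hidden dynamics freezes $\theta_{phy}$ and there is no relaxation.

For example, the dynamical model of Refs. [8, 9] has $m=(3,0)$ and $n=(3,1)$. Its minimal string is $w=(1,-3)$, which gives $N_{\rm DW}=3$. In Model B of Ref. [9] the scalar phase follows the second condensate, and the result is the same.

### A. Any Number of U(1)s

We first find which hidden groups can give $N_{\rm DW}=1$, extending the $SU(N)$ argument of Ref. [12]. By eqs. (3) and (5), a common divisor of the $d(R_e)$ of the colored species divides $N_{\rm DW}$. Also, every colored species has $\delta_e\ge3$. Together with eq. (4), this gives two necessary conditions:

$$
\gcd_{e\ \rm colored} d(R_e)=1,\qquad \sum_{e\ \rm colored}I(R_e)<\frac{11}{6}h. \tag{6}
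$$

Each colored species therefore has a smaller hidden index than the adjoint. The complete list of such irreducible representations is known [21] and is given in Table II.

**Table II.** All nontrivial irreducible representations with $I<2h$, up to automorphisms. For $SU(2)$ only the doublet occurs, and $E_8$ has none.

| $G$ | $h$ | $(d,I)$ |
|---|---|---|
| $SU(N)$ | $N$ | $(N,1)$; $\big(N(N\pm1)/2,\ N\pm2\big)$; $(20,6)$, $(35,10)$, $(56,15)$ for $N=6,7,8$ respectively |
| ${\rm Spin}(2k+1)$, $k\ge2$ | $2k-1$ | $(2k+1,2)$; $(2^k,2^{k-2})$ for $k\le6$ |
| ${\rm Spin}(2k)$, $k\ge4$ | $2k-2$ | $(2k,2)$; $(2^{k-1},2^{k-3})$ for $k\le7$ |
| $Sp(2\ell)$, $\ell\ge3$ | $\ell+1$ | $(2\ell,1)$; $\big((2\ell+1)(\ell-1),\ 2\ell-2\big)$; $(14,5)$ for $\ell=3$ |
| $G_2,F_4,E_6,E_7$ | $4,9,12,18$ | $(7,2)$, $(26,6)$, $(27,6)$, $(56,12)$ respectively |

Most entries fail eq. (6):

- $SU(2)$ and each exceptional group offer at most one dimension.
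- For ${\rm Spin}(2k)$, and for $Sp(2\ell)$ with odd $\ell$, all dimensions are even.
- For $SU(N)$ with odd $N$, all dimensions are multiples of $N$. For even $N\ge4$ they are multiples of $N/2$, except for the $\mathbf{20}$ of $SU(6)$.
- For $SU(6)$, a set of dimensions with no common divisor must contain $\{20,21\}$ or $\{6,15,20\}$. The index sums are $14$ and $11$, and neither is below $11h/6=11$.

Hence, for any number of $U(1)$s, $N_{\rm DW}=1$ requires $G={\rm Spin}(2k+1)$ with $2\le k\le6$, or $G=Sp(2\ell)$ with even $\ell\ge4$. Both representations in Table II must then appear with color. In particular, no asymptotically free vector-like $SU(N)$ model has $N_{\rm DW}=1$.

### B. Two U(1)s

The case $s=2$ is the one with a QCD axion and no additional massless Goldstone boson. With $g=\gcd(n_1,n_2)$, the minimal string is $w=(n_2,-n_1)/g$. Since $g\le n_2$,

$$
N_{\rm DW}=\frac{|m_1n_2-m_2n_1|}{g}\ \ge\ \Big|m_1-n_1\frac{m_2}{n_2}\Big|. \tag{7}
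$$

Consider first $Sp(2\ell)$ with even $\ell\ge4$. Let species 1 be the antisymmetric tensor and species 2 the fundamental, so that $m_2/n_2\ge2\ell/3$. If $r_1=\mathbf 3$, then $m_1=(2\ell+1)(\ell-1)$ and $n_1=6(\ell-1)$, and eq. (7) gives

$$
N_{\rm DW}\ge(\ell-1)(2\ell-1)>1.
$$

Otherwise $\delta_1\ge4$, and eq. (4) reads $2(\ell-1)\delta_1+\delta_2<11(\ell+1)/2$. Its only solution is $\ell=4$, $\delta_1=4$, $\delta_2=3$. This model has $m=(81,8)$ and $n=(24,3)$, so $N_{\rm DW}=17$.

Next consider ${\rm Spin}(2k+1)$. Let species 1 be the vector and species 2 the spinor. Eq. (4) becomes

$$
2\delta_1+2^{k-2}\delta_2<\tfrac{11}{2}(2k-1). \tag{8}
$$

For $k=2,\dots,6$ and $\delta_{1,2}\ge3$, this implies $\delta_1<53/4$ and $\delta_2<43/4$. Only the color representations of Table I can therefore occur. The spinor has $d/I=4$ for every $k$, so

$$
\frac{m_2}{n_2}=\frac43,\ 3,\ \frac{10}{3},\ 6\qquad\text{for}\qquad r_2=\mathbf 3,\ \mathbf 8,\ \mathbf 6,\ \mathbf{10}.
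$$

Table III collects the two terms on the right of eq. (7).

**Table III.** The terms in eq. (7) for ${\rm Spin}(2k+1)$.

| $r_1$ | $n_1$ | $m_1$ for $k=2,\dots,6$ | $n_1m_2/n_2$ for $r_2=\mathbf 3,\mathbf 8,\mathbf 6,\mathbf{10}$ |
|---|---|---|---|
| $\mathbf 3$ | 6 | 5, 7, 9, 11, 13 | 8, 18, 20, 36 |
| $\mathbf 8$ | 8 | 15, 21, 27, 33, 39 | 32/3, 24, 80/3, 48 |
| $\mathbf 6$ | 12 | 25, 35, 45, 55, 65 | 16, 36, 40, 72 |
| $\mathbf{10}$ | 20 | 75, 105, 135, 165, 195 | 80/3, 60, 200/3, 120 |

For $N_{\rm DW}=1$, entries in the last two columns of one row must differ by at most one. This happens four times, and the equality in eq. (7) settles each case in Table IV.

**Table IV.** The remaining candidates. All four satisfy eq. (4).

| $G$ | $(R_1,r_1)+(R_2,r_2)$ | $m$ | $n$ | $w$ | $N_{\rm DW}$ |
|---|---|---|---|---|---|
| ${\rm Spin}(7)$ | $(\mathbf 7,\mathbf 3)+(\mathbf 8,\mathbf 3)$ | $(7,8)$ | $(6,6)$ | $(1,-1)$ | **1** |
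| ${\rm Spin}(9)$ | $(\mathbf 9,\mathbf 3)+(\mathbf{16},\mathbf 3)$ | $(9,16)$ | $(6,12)$ | $(2,-1)$ | 2 |
| ${\rm Spin}(9)$ | $(\mathbf 9,\mathbf 8)+(\mathbf{16},\mathbf 6)$ | $(27,80)$ | $(8,24)$ | $(3,-1)$ | **1** |
| ${\rm Spin}(7)$ | $(\mathbf 7,\mathbf 6)+(\mathbf 8,\mathbf 8)$ | $(35,24)$ | $(12,8)$ | $(2,-3)$ | 2 |

This completes the classification.

> *Among the vector-like dynamical two-$U(1)$ models with an asymptotically free simple hidden group, exactly two have $N_{\rm DW}=1$: ${\rm Spin}(7)$ with $(\mathbf 7,\mathbf 3)+(\mathbf 8,\mathbf 3)$, and ${\rm Spin}(9)$ with $(\mathbf 9,\mathbf 8)+(\mathbf{16},\mathbf 6)$.*

The ${\rm Spin}(9)$ model adds 107 flavors to QCD. For confinement near $10^{10}$ GeV, where $\alpha_s^{-1}\simeq29$, the one-loop Landau pole is only a factor of about 20 higher. We therefore keep the ${\rm Spin}(7)$ model.

Both solutions have $g>1$, so their hidden vacua form several disjoint circles. Within this class, instantons alone never select a unique vacuum. Unlike the degeneracy counted by $N_{\rm DW}$, however, this one can be lifted without breaking the PQ symmetry.

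## IV. Models and Physical Observables

We call the two models of this section C and D, to distinguish them from Models A and B of Ref. [9].

### A. Model C

The gauge group is ${\rm Spin}(7)$ times that of the SM. The new fermions are $V,V^c,S,S^c$ of Table V, with $U(1)_X$ not yet gauged.

**Table V.** Left-handed fermions. Model C contains the first four and Model D contains all nine. SM fields have $X=P=0$.

| | ${\rm Spin}(7)$ | $SU(5)$ | $SU(3)_c$ | $Y$ | $X$ | PQ charge $P$ |
|---|---|---|---|---|---|---|
| $V$ | $\mathbf 7$ | $\mathbf 1$ | $\mathbf 3$ | $-1/3$ | $5$ | $1$ |
| $V^c$ | $\mathbf 7$ | $\mathbf 1$ | $\bar{\mathbf 3}$ | $1/3$ | $0$ | $0$ |
| $S$ | $\mathbf 8$ | $\mathbf 1$ | $\mathbf 3$ | $-1/3$ | $0$ | $0$ |
| $S^c$ | $\mathbf 8$ | $\mathbf 1$ | $\bar{\mathbf 3}$ | $1/3$ | $-5$ | $-1$ |
| $Q$ | $\mathbf 1$ | $\mathbf 5$ | $\bar{\mathbf 3}$ | $-1/3$ | $3$ | $0$ |
| $Q^c$ | $\mathbf 1$ | $\bar{\mathbf 5}$ | $\mathbf 3$ | $1/3$ | $-2$ | $0$ |
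| $T$ | $\mathbf 1$ | $\mathbf{10}$ | $\mathbf 1$ | $0$ | $5$ | $0$ |
| $T^c$ | $\mathbf 1$ | $\overline{\mathbf{10}}$ | $\mathbf 1$ | $0$ | $-6$ | $0$ |
| $\nu$ | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 1$ | $0$ | $10$ | $2$ |

The hidden theory has six Weyl vectors and six Weyl spinors, with Casimirs $3$ and $21/8$. Its first two beta function coefficients are

$$
b_0=\frac{31}{3},\qquad b_1=\frac{850}{3}-6\Big(\frac{50}{3}+6\Big)-6\Big(\frac{50}{3}+\frac{21}{4}\Big)=\frac{95}{6}. \tag{9}
$$

Both are positive, so there is no infrared fixed point at two loops. This supports the assumption (1), although it does not prove it. Estimates of the conformal window of such theories are given in Ref. [22]. We denote the scale of the two condensates by $v_7$.

The cancellation equations are

$$
\theta_{phy}=\theta+7\varphi_V+8\varphi_S=0,\qquad \theta'_{phy}=\theta'+6(\varphi_V+\varphi_S)=0 \pmod{2\pi}. \tag{10}
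$$

The second equation gives six circles, $\varphi_V+\varphi_S=(2\pi j-\theta')/6$ with $j=0,\dots,5$. The PQ symmetry moves the vacuum along each circle. Now consider the operator

$$
\mathcal L\supset\frac{c}{M^2}(VV^c)(SS^c)+{\rm h.c.} \tag{11}
$$

It is gauge invariant and has $P=0$, so it is expected at a cutoff $M$. It also arises at tree level from a heavy scalar with couplings $\phi\,VV^c$ and $\phi^\dagger SS^c$, similar to the scalar of Model B. It gives the circles the energies

$$
E_j\simeq-\frac{2|c|v_7^6}{M^2}\cos\Big(\frac{2\pi j-\theta'}{6}+\arg c\Big). \tag{12}
$$

Except for isolated values of $\arg c$, one circle is lowest. On it we write $\varphi_V=\alpha$ and $\varphi_S=-\alpha+{\rm const}$. Absorbing the constant into $\theta$,

$$
\theta_{phy}=\theta-\alpha,\qquad \alpha\sim\alpha+2\pi. \tag{13}
$$

The minimal axion string thus carries one wall, and the vacuum is unique, with $\theta_{phy}=0$. The usual bias term [7] breaks the PQ symmetry and must be kept small. The operator (11) conserves it and generates no potential for $\alpha$.

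The kinetic term along the circle, $\frac12F_7^2(\partial\alpha)^2$, defines the decay constant $F_a=F_7$. All other mesons are heavy, as explained in Appendix A. Every new colored fermion has electric charge $q=\pm1/3$, so $E/N=6q^2=2/3$. With the QCD results of Ref. [23],

$$
m_a^2F_a^2=\chi\simeq(75.5\ {\rm MeV})^4,\qquad g_{a\gamma\gamma}=\frac{\alpha_{\rm em}}{2\pi F_a}\Big(\frac23-1.92(4)\Big). \tag{14}
$$

Mixing with the heavy singlet changes the mass only at relative order $\chi/v_7^4$. The lightest state is the QCD axion, as in Ref. [9].

### B. Model D

In Model C the PQ symmetry is imposed by hand. To make it accidental, we add a second hidden QCD, $SU(5)$, which confines at $v_5\gg v_7$. We then weakly gauge the $U(1)_X$ of Table V. Each confining group still has vector-like matter.

The anomalies that do not involve $X$ cancel within each species. The others are

$$
\begin{aligned}
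X\,{\rm Spin}(7)^2&:\quad 6(5-5)=0,\\
X\,SU(5)^2&:\quad 3(3-2)+3(5-6)=0,\\
X\,SU(3)_c^2&:\quad 35-40+5=0,\\
X\,Y^2&:\quad \tfrac19(105-120+15)=0,\\
X^2\,Y&:\quad \tfrac13(-525+600-135+60)=0,\\
X\,{\rm grav}^2&:\quad 105-120+15-10+10=0,\\
X^3&:\quad 2625-3000+285-910+1000=0.
\end{aligned} \tag{15}
$$

All new mass terms are forbidden. The condensates $QQ^c$ and $TT^c$ have $X=1$ and $X=-1$, so they break $U(1)_X$ completely.

The $SU(5)$ anomaly fixes $3(\varphi_Q+\varphi_T)$. The operators $(VV^c)(SS^c)$ and $(QQ^c)(TT^c)$ are both gauge invariant, and each selects one circle in its sector as in eq. (12). With $\varphi_Q=\beta$,

$$
\theta_{phy}=\theta-\alpha+5\beta,\qquad U(1)_X:\ (\alpha,\beta)\to(\alpha+5\epsilon,\ \beta+\epsilon). \tag{16}
$$

The solutions of $\theta_{phy}=0$ form a single gauge orbit, so the vacuum is again unique. When ${\rm Spin}(7)$ confines, $\beta$ is already ordered. The strings formed at that transition wind only $\alpha$, and the minimal one carries one wall. No bound state of strings from different sectors is needed.

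The kinetic terms are

$$
\tfrac12F_7^2(\partial\alpha-5g_XA_X)^2+\tfrac12F_5^2(\partial\beta-g_XA_X)^2.
$$

Eliminating the massive field $A_X$ leaves $\frac12F_a^2\big(\partial(\alpha-5\beta)\big)^2$ with

$$
\frac1{F_a^2}=\frac1{F_7^2}+\frac{25}{F_5^2}. \tag{17}
$$

Since $Q$ also has $|q|=1/3$ and $T,\nu$ are neutral, eq. (14) continues to hold.

The gauge symmetry also allows the ${\rm Spin}(7)$ hadrons to decay. Their conserved charges in the renormalizable theory are the vector numbers $(B_V,B_S)$, where $B_S$ is even because of the center of ${\rm Spin}(7)$. With the SM antiquark $d^c$ one can form the dimension-six operators

$$
(VSS^c)\,d^c,\qquad (V^cSS)\,d^c,\qquad (V^cV^c)(d^cd^c)^\dagger,\qquad (SS)(d^cd^c). \tag{18}
$$

Their charges are $(1,0)$, $(-1,2)$, $(-2,0)$ and $(0,2)$. These generate all possible hadron charges, so no combination of $B_V$ and $B_S$ keeps a hadron stable.

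### C. Quality of the PQ Symmetry in Model D

We now allow every gauge-invariant operator, with dimension $D>4$ suppressed by $M^{4-D}$. It is not enough to examine single operators, because operators with vanishing expectation values can contribute together.

For a given operator, let $N_f$ be the number of fields $f$ minus the number of fields $f^\dagger$. Define

$$
B_Q=N_Q-N_{Q^c},\qquad B_T=N_T-N_{T^c},\qquad x=3N_Q-2N_{Q^c}+5N_T-6N_{T^c}. \tag{19}
$$

Gauge invariance requires

$$
x=-5P,\qquad B_Q+2B_T\equiv0\ ({\rm mod}\ 5),\qquad B_Q\equiv0\ ({\rm mod}\ 3). \tag{20}
$$

The first relation is $X=0$, and the second comes from the center of $SU(5)$. For the third, let $t$ be the color triality. The combination $6Y-t$ vanishes modulo 3 for every field except $Q$ and $Q^c$, for which it is $-1$ and $+1$.

*Operators with $B_Q=B_T=0$ and $P\ne0$.* Here $x=N_Q-N_T$ is a nonzero multiple of 5. The operator therefore contains at least $2|N_Q|+2|N_T|\ge10$ fermions charged under $SU(5)$. These have $P=0$, so another fermion is needed. Lorentz invariance makes the total number even. There are thus at least twelve fermions, and $D\ge18$.

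*Operators with $(B_Q,B_T)\ne(0,0)$.* We show that $D\ge11$. This is clear with eight or more fermions, so suppose there are at most six. Eq. (20) then allows only $(B_Q,B_T)=(3,1)$ or $(0,5)$, up to conjugation. A field with $B_Q=1$ contributes 2 or 3 to $x$, and a field with $B_T=1$ contributes 5 or 6. There are three cases.

1. $(0,5)$ with five $SU(5)$ fermions. Then $x\ge25$ and $P\le-5$, which the one remaining fermion cannot supply.
2. $(3,1)$ with six $SU(5)$ fermions. The additional pair changes $x$ by at most one, so $x\ge10$. Then $P\ne0$, but no fermion remains to carry it.
3. $(3,1)$ with four $SU(5)$ fermions. Then $11\le x\le15$, so $x=15$ and $P=-3$. The two remaining fermions must be $\nu^\dagger$ and one of $V^\dagger,S^c$. A single ${\rm Spin}(7)$ fermion cannot form an invariant without a field strength. Hence $D\ge9+2=11$.

The charge $P$ has no ${\rm Spin}(7)$ or $SU(5)$ anomaly. Apart from the QCD anomaly, a product of operators can therefore generate an axion potential only if its total $P$ is nonzero. Its total $B_Q$ and $B_T$ must vanish, since these symmetries are respected by the condensates and have no non-Abelian anomaly.

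Some factor in such a product has $P\neq0$. If that factor is of the first type, it costs at least $M^{-14}$. If it is of the second type, another factor of the second type is needed to cancel $(B_Q,B_T)$, and the two cost at least $M^{-7}M^{-7}$. No operator containing new fields has $D<4$, so further factors cannot reduce the suppression.

> *In Model D, every PQ-violating contribution of gauge-invariant operators to the axion potential is suppressed by at least $M^{-14}$, for any number of insertions.*

The bound is reached by $(VV^c)^\dagger(QQ^c)^5$. For a coefficient of order one, the induced phase is

$$
|\Delta\theta_{phy}|\sim\frac{v_7^3\,v_5^{15}}{\chi M^{14}}\simeq3\times10^{-24}\Big(\frac{v_7}{10^{10}\,{\rm GeV}}\Big)^3\Big(\frac{v_5}{10^{12}\,{\rm GeV}}\Big)^{15}\Big(\frac{10^{17}\,{\rm GeV}}{M}\Big)^{14}. \tag{21}
$$

### D. Estimates for a Benchmark

The statements in this subsection are order-of-magnitude estimates. We take the reference values of eq. (21) and use the same $M$ for all operators. The bound $|\Delta\theta_{phy}|<10^{-10}$ would allow $v_5$ up to about $8\times10^{12}$ GeV.

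We assume that $SU(5)$ confines before the end of inflation, and that the later temperature exceeds $v_7$ but stays far below $v_5$. This removes the $SU(5)$ defects and the long-lived $SU(5)$ hadrons. The PQ symmetry is still restored, since $P$ does not act on the $SU(5)$ condensates.

*Hidden walls.* The walls between the six circles have tension $\sigma\sim v_7^3$ and feel a pressure $\Delta E\sim v_7^6/M^2$. They collapse at a Hubble rate $H\sim\Delta E/\sigma$, which corresponds to a temperature near $10^7$ GeV. They would dominate the energy density only at $H\sim\sigma/M_{\rm Pl}^2$, where $M_{\rm Pl}=2.4\times10^{18}$ GeV. Collapse comes first by a factor $(M_{\rm Pl}/M)^2\sim600$.

*Relics.* The operators (18) give lifetimes of order $8\pi M^4/v_7^5\sim10^{-5}$ s, well before nucleosynthesis. The color-octet mesons decay to gluons. The fermion $\nu$ is essentially massless and decouples early.

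*Running couplings.* QCD has 21 flavors above $v_7$ and 26 above $v_5$, so it is not asymptotically free. At one loop, $\alpha_s^{-1}$ falls from about 29 at $v_7$ to about 10 at $10^{19}$ GeV, and $\alpha_Y^{-1}$ falls from about 78 to about 28. The $U(1)_X$ coupling stays perturbative for $g_X\lesssim0.03$, and is then too weak to disturb the alignment (1).

## V. Conclusion and Discussion

We have classified the vector-like dynamical two-$U(1)$ models with $N_{\rm DW}=1$, for all asymptotically free simple hidden groups and all hidden and color representations. There are two, and only the ${\rm Spin}(7)$ model avoids a nearby Landau pole of QCD. It has the same number of $U(1)$s and hidden groups as the dynamical model of Refs. [8, 9]. It shows that neither chiral strong dynamics nor elementary scalars are needed for a single domain wall.

Model D adds a second hidden QCD and a gauged $U(1)$. Gauge invariance permits the dimension-six operators that make the vacuum unique and let the ${\rm Spin}(7)$ hadrons decay, while it postpones PQ violation in the axion potential to dimension 18. At low energy both models give a QCD axion with $E/N=2/3$.

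The classification, the counting of vacua and the operator bound follow exactly from the assumption (1). That assumption could be tested on the lattice, since both hidden theories are vector-like. The cosmological history has only been estimated. We have not simulated the defect network or computed the axion abundance, which may be affected by a period of domination by the heavy hadrons. Product hidden groups remain to be classified.

## Appendix A: Vacuum Manifold of the Spin(7) Sector

Without QCD, the condensates of $(V,V^c)$ and $(S,S^c)$ are symmetric unitary $6\times6$ matrices $\Sigma_V$ and $\Sigma_S$. Each Weyl fermion has two zero modes in a ${\rm Spin}(7)$ instanton, so the anomaly fixes $\det\Sigma_V\det\Sigma_S$. The breaking pattern is

$$
SU(6)\times SU(6)\times U(1)_{PQ}\to SO(6)\times SO(6). \tag{A1}
$$

Under $SU(3)_c$, each coset $SU(6)/SO(6)$ decomposes as

$$
\mathbf{20}=\mathbf 8+\mathbf 6+\bar{\mathbf 6}. \tag{A2}
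$$

There is no color singlet in eq. (A2). Gluon exchange therefore gives mass to 40 of the 41 Goldstone bosons, and only the axion remains light.

The invariant symmetric form on $\mathbf 3+\bar{\mathbf 3}$ is unique up to a factor. The color-preserving condensates are thus

$$
\Sigma_{V,S}=e^{i\varphi_{V,S}}\begin{pmatrix}0&\mathbb 1_3\\ \mathbb 1_3&0\end{pmatrix}. \tag{A3}
$$

Their determinants reproduce the coefficient 6 in eq. (10).

The full Goldstone manifold is fibered over the circle of $\det\Sigma_V$, with the simply connected fiber $[SU(6)/SO(6)]^2$. Its shortest noncontractible loop winds $\det\Sigma_V$ once, whereas the vacuum circle of eq. (13) winds it six times. The confinement transition can therefore also produce fractional strings.

A loop around such a string follows the vacuum circle from $\alpha=0$ to $\alpha=\pi/3$, and closes inside the fiber, where the colored mesons are excited. In the vacuum selected by eq. (11), each fractional string is thus the edge of a single heavy wall. Walls of this kind are not topologically stable. They are expected to collapse [6], annihilating the fractional strings or binding them into axion strings. They do not change the count of vacua or of QCD walls.

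## References

[1] G. 't Hooft, Phys. Rev. Lett. **37**, 8 (1976).

[2] C. Abel *et al.*, Phys. Rev. Lett. **124**, 081803 (2020).

[3] R. D. Peccei and H. R. Quinn, Phys. Rev. Lett. **38**, 1440 (1977); S. Weinberg, Phys. Rev. Lett. **40**, 223 (1978); F. Wilczek, Phys. Rev. Lett. **40**, 279 (1978).

[4] S. M. Barr and D. Seckel, Phys. Rev. D **46**, 539 (1992).

[5] M. Kamionkowski and J. March-Russell, Phys. Lett. B **282**, 137 (1992).

[6] A. Vilenkin and A. E. Everett, Phys. Rev. Lett. **48**, 1867 (1982).

[7] P. Sikivie, Phys. Rev. Lett. **48**, 1156 (1982).

[8] J. E. Kim, Phys. Rev. D **31**, 1733 (1985); K. Choi and J. E. Kim, Phys. Rev. D **32**, 1828 (1985).

[9] D. Hu, H.-R. Jiang, H.-L. Li, M.-L. Xiao and J.-H. Yu, "A Tale of Two-U(1) Axion Models," arXiv:2009.01452.

[10] B. Gavela, P. Quílez and M. Ramos, "The QCD axion sum rule," arXiv:2305.15465.

[11] M. Fernández Navarro, M. F. Zamoro, M. Pesut and X. Ponce Díaz, "The structure of multi-axion solutions to the strong CP problem," arXiv:2605.06787.

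[12] Q. Lu, M. Reece and Z. Sun, "The Quality/Cosmology Tension for a Post-Inflation QCD Axion," arXiv:2312.07650.

[13] A. Azatov, M. Mahdi Khalil and M. Suzuki, "Towards a Post-Inflationary Composite Axion Model," arXiv:2510.18538.

[14] S. Hor, Y. Nakai, M. Suzuki and J. Xu, "Specially Embedding a Composite Axion Model," arXiv:2604.26010.

[15] L. Di Luzio, S. Di Valeriano, M. Nardecchia and E. Nardi, "Reconciling axion quality with post-inflation cosmology," arXiv:2609.16110.

[16] G. Ferretti and D. Karateev, arXiv:1312.5330; A. Belyaev *et al.*, arXiv:1610.06591.

[17] H. Fukuda, M. Ibe, M. Suzuki and T. T. Yanagida, "A 'Gauged' U(1) Peccei-Quinn Symmetry," arXiv:1703.01112.

[18] R. Contino, A. Podo and F. Revello, "Chiral models of composite axions and accidental Peccei-Quinn symmetry," arXiv:2112.09635.

[19] M. E. Peskin, Nucl. Phys. B **175**, 197 (1980); J. Preskill, Nucl. Phys. B **177**, 21 (1981).

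[20] C. Vafa and E. Witten, Phys. Rev. Lett. **53**, 535 (1984).

[21] E. M. Andreev, E. B. Vinberg and A. G. Elashvili, Funct. Anal. Appl. **1**, 257 (1967). Indices are also tabulated in R. Slansky, Phys. Rep. **79**, 1 (1981).

[22] B. S. Kim, D. K. Hong and J.-W. Lee, "Into the conformal window: multi-representation gauge theories," arXiv:2001.02690.

[23] G. Grilli di Cortona, E. Hardy, J. Pardo Vega and G. Villadoro, "The QCD axion, precisely," arXiv:1511.02867.
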